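\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.18in]{geometry}

\title{Diffraction rings of rotational tiling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\Orot}{\Omega^{\mathrm{rot}}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\dif}{\widehat{\gamma}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that there are no circularly symmetric quasicrystals in the plane: if the diffraction of an ergodic, uniformly discrete pattern is carried by countably many circles about the origin, then it is pure point. For any such pattern, the sharp rings of radius at most $K$ have total intensity $O(K)$ once Bragg peaks are removed. We also determine which Euclidean hulls have discrete spectrum under rigid motions. These results follow from a theorem on arbitrary ergodic actions of $\R^2$, that functions with continuous spectrum on circles about the origin have Gaussian moments up to order four.
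\end{abstract}
\maketitle

\section*{Introduction}

The \emph{Euclidean hull} $\Orot$ of a tiling of the plane is the completion of its orbit under the group $\SE(2)$ of rigid motions. Walton \cite{Wal17} gave a spectral sequence for its \v{C}ech cohomology, valid for tilings with Euclidean finite local complexity (eFLC); see \cite{HW21} for higher dimensions. Two quite different kinds of hull are covered by that theory. For the Penrose tilings, $\Orot$ is a mapping torus, swept out by rotated copies of the translational hull. For the Conway--Radin pinwheel tilings \cite{Rad94} there is no such decomposition, because the translations already act ergodically for a measure which is invariant under rotations. In this second situation we say that the hull has \emph{statistical circular symmetry}. Many examples are given in \cite{Fre08}.

Hulls of the first kind include those of the quasicrystals, whose diffraction consists entirely of Bragg peaks. Averaged over $\Orot$, the peaks are spread into the sharp rings of a powder pattern. It is natural to ask whether hulls of the second kind can be as perfectly ordered. Their diffraction is circularly symmetric \cite{MPS06, Fre08}, so it has no Bragg peak except at the origin. Can it consist entirely of sharp rings? In the language of \cite{BHP21}, this asks for pure point spherical diffraction which does not come from a powder.

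The question has been studied mostly through the pinwheel tilings. Baake, Frettl\"oh and Grimm \cite{BFG07} found numerical evidence for rings resembling those of a square lattice powder, together with a diffuse background. Grimm and Deng \cite{GD11} record as unknown whether rings make up the whole diffraction, and Grimm \cite[Problems 2.3.1 and 2.3.2]{Adi16} asks for their positions and intensities and whether there is an absolutely continuous part. Korfanty and Strungaru \cite{KS24} give a formula for the intensity of a ring in terms of the autocorrelation; see also \cite{MS26}. We know of no earlier result which limits the rings of a general pattern.

We show here that the answer to the question is negative, with no assumption of hierarchy or of finite local complexity. By Theorem \ref{thm: pure point}, an ergodic planar pattern whose diffraction is carried by countably many circles about the origin is pure point diffractive. Thus a sharp powder pattern always comes from genuine crystals or quasicrystals. Theorem \ref{thm: intensity} is a quantitative counterpart. For a pattern of density $\rho$, the intensity which lies on sharp rings but not in Bragg peaks satisfies
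\[
\dif_{\mathrm{ring}}\big(\{|k| \leq K\}\big) \leq 9 \rho^{3/2} K
\]
for all large $K$. The whole intensity of a point set in this disc is asymptotic to $\pi \rho K^2$, so the share of the rings tends to zero. Rings can nevertheless occur under statistical circular symmetry (Proposition \ref{prop: example}), and when they do the dynamical spectrum has an absolutely continuous part (Theorem \ref{thm: ac}). Finally, Theorem \ref{thm: discrete} is a Halmos--von Neumann theorem for rigid motions: $L^2(\Orot)$ is a direct sum of irreducible representations precisely when the measure is the rotational average of one with pure point spectrum.

All of this rests on Theorem \ref{thm: wick}, which says that the functions responsible for rings have the same moments as Gaussian variables up to order four. They are therefore unable to concentrate on the scatterers of a pattern. The statement is in the spirit of the theorem of Foia\c{s} and Str\u{a}til\u{a} \cite{FS68} that an ergodic process with continuous spectrum on a Kronecker set is Gaussian, although circles, unlike Kronecker sets, satisfy many additive relations. For a single circle our argument is a stationary version of Zygmund's $L^4$ inequality \cite{Zyg74}, using the bilinear orthogonality of Fefferman \cite{Fef73}. The main work is to show that different circles do not interact. Four frequencies with sum zero form a quadrilateral, which can be flexed, and unless it is a parallelogram the cross-ratio of the directions of its sides then changes. A correlation would confine this cross-ratio to a countable set. This step is reminiscent of the Elekes--Szab\'o theorem \cite{ES12}.

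Our results are limited to the plane, and we do not know whether the higher moments are also Gaussian. We do not decide here whether the pinwheel tilings themselves have any ring.

Section \ref{sec: prelim} fixes notation, and Section \ref{sec: wick} proves the moment formula. We apply it to diffraction in Section \ref{sec: diffraction} and to the dynamics of Euclidean hulls in Section \ref{sec: hulls}.

\section{Preliminaries} \label{sec: prelim}

\subsection{Systems and Spectra}
A \emph{system} is a standard probability space $(\Omega,\mu)$ with a measurable, measure preserving action $T$ of $\R^2$. Ergodicity refers to this action unless we say otherwise. We write $\E$ for the integral, $h^\circ = h - \E h$, $U_x f = f \circ T_x$ and $e(t) = \exp(2\pi i t)$. Norms without a subscript are those of $L^2$.

By the spectral theorem, $U_x = \int e(k \cdot x) \, d\Pi(k)$ for a projection valued measure $\Pi$. For a bounded Borel function $a$, put $a(D) = \int a \, d\Pi$. The \emph{spectral measure} of $f \in L^2$ is $\sigma_f(C) = \|\Pi(C) f\|^2$, and $f$ has \emph{spectrum in $C$} if $\sigma_f$ is carried by $C$. We shall use the following standard facts.

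\begin{enumerate}
\item[(S1)] If $h_i$ has spectrum in $C_i$, and no point lies in more than $N$ of the sets $C_i$, then $\sigma_{\sum h_i} \leq N \sum \sigma_{h_i}$.

\item[(S2)] Write $f(x) = U_x f$, and call $x \mapsto f(x)$ the \emph{sample path} of $f$. For Schwartz $\psi$, the operator $\psi(D)$ convolves sample paths with the inverse Fourier transform $\check{\psi}$. Hence $f$ has spectrum in a compact set $C$ if and only if almost every sample path is a smooth function of polynomial growth with Fourier transform supported in $C$. In particular, if $f, g$ have spectra in compact sets $C, C'$ and $fg \in L^2$, then $fg$ has spectrum in $C + C'$.

\item[(S3)] Suppose that the system is ergodic. For $\kappa \in L^1(\R^2)$ put $\kappa_R(x) = R^{-2}\kappa(x/R)$. Then $\kappa_R * p \to (\int \kappa) \, \E p$ in $L^1$ as $R \to \infty$, for every $p \in L^1$. For $h \in L^2$, the measure $\sigma_{h^\circ}$ has no atom at $0$. So $\E[fg] = \E f \, \E g$ whenever $f, g \in L^2$ have spectra in symmetric sets meeting only at $0$. If $\Delta$ is a countable subgroup of $\R^2$, then $\Pi(\Delta)$ is a conditional expectation.
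\end{enumerate}

\subsection{Ring Functions}
Let $S_r$ be the circle of radius $r$ about the origin.

\begin{definition}
For $r > 0$, let $\mc{R}_r$ be the space of $f \in L^2$ such that $\sigma_f$ is carried by $S_r$ and has no atoms. The elements of the Hilbert space direct sum $\mc{R} = \bigoplus_{r > 0} \mc{R}_r$ are called \emph{ring functions}.
\end{definition}

These spaces are preserved by complex conjugation and by the operators $a(D)$.

By an \emph{arc} we mean a compact, connected subset of some $S_r$ with $r>0$. Two arcs $A$ and $B$ are \emph{transverse} if every element of $A$ is linearly independent of every element of $B$. Each chord of $A$ is perpendicular to an element of $A$. So for transverse arcs the sets $A - A$ and $B - B$ lie in closed symmetric cones which meet only at $0$, and addition is injective on $A \times B$.

\subsection{Patterns and Diffraction}
A \emph{pattern} on a system assigns to each point of $\Omega$, measurably, a weighted Dirac comb $\omega = \sum_{x \in \Lambda} c(x) \delta_x$, in such a way that $T_x$ translates the comb by $-x$. We require that the complex weights satisfy $|c(x)| \leq 1$ and that distinct points of $\Lambda$ are at least some fixed distance $d_0 > 0$ apart. The \emph{density} $\rho$ is the expected number of points of $\Lambda$ per unit area. The main example is the Euclidean hull of an eFLC tiling, with an invariant measure and with scatterers placed in the tiles by a local rule.

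For a bounded Borel function $\phi$ of compact support, let $F_\phi = (\phi * \omega)(0)$, a bounded function on $\Omega$. The \emph{diffraction measure} $\dif$ is characterised by Dworkin's formula
\begin{equation} \label{eq: dworkin}
\sigma_{F_\phi} = |\widehat{\phi}|^2 \, \dif .
\end{equation}
For an ergodic system it is the usual diffraction measure of almost every individual comb; see \cite{Dwo93, BL04}. The continuous part of $\dif$ gives positive mass to at most countably many circles $S_r$. We call these the \emph{rings} of the pattern, and write $\dif_{\mathrm{ring}}$ for the restriction of the continuous part to their union. The orthogonal projection of $F_\phi$ to $\mc{R}$ then has spectral measure $|\widehat{\phi}|^2 \, \dif_{\mathrm{ring}}$.

\section{The Moments of Ring Functions} \label{sec: wick}

\begin{theorem} \label{thm: wick}
In any ergodic system we have $\mc{R} \subset L^4$. All $f_1, f_2, f_3, f_4 \in \mc{R}$ satisfy $\E[f_1 f_2 f_3] = 0$ and
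\begin{equation} \label{eq: wick}
\E[f_1 f_2 f_3 f_4] = \E[f_1 f_2]\,\E[f_3 f_4] + \E[f_1 f_3]\,\E[f_2 f_4] + \E[f_1 f_4]\,\E[f_2 f_3].
\end{equation}
In particular, $\|f\|_4^4 \leq 3 \|f\|^4$ for all $f \in \mc{R}$.
\end{theorem}

We fix an ergodic system for the rest of this section.

\subsection{Products of Two Functions}

\begin{lemma} \label{lem: transverse}
If $f$ and $g$ have spectra in transverse arcs $A$ and $B$, then $\|fg\| = \|f\| \|g\|$. Consequently $\langle fg, f'g' \rangle = \langle f, f' \rangle \langle g, g' \rangle$ for any second such pair $f', g'$, and $\sigma_{fg} = \sigma_f * \sigma_g$.
\end{lemma}

\begin{proof}
Put $p = |f|^2$ and $q = |g|^2$. Their sample paths have Fourier transforms supported in $A - A$ and $B - B$. By transversality there is an $M$ with $|\xi|, |\xi'| \leq M |\xi + \xi'|$ for all $\xi \in A - A$ and $\xi' \in B - B$. Choose a Schwartz function $\beta \geq 0$ of integral one with $\widehat{\beta}$ supported in the unit disc. Choose $\kappa$ with $\widehat{\kappa} \in C_c^\infty$ equal to $1$ on the disc of radius $2M$. The Fourier transforms of $(p - \kappa_R * p) q$ and $(\kappa_R * p)(q - \kappa_R * q)$ vanish on the open disc of radius $2/R$. So, almost surely,
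\begin{equation} \label{eq: pathwise}
\int p(x) q(x) \beta_R(x) \, dx = \int \big(\E p + P_R(y)\big)\big(\E q + Q_R(y)\big) \beta(y) \, dy,
\end{equation}
where $P_R(y) = (\kappa_R * p^\circ)(Ry)$ and $Q_R(y) = (\kappa_R * q^\circ)(Ry)$.

The Fourier transform of $P_R$ is supported in a disc independent of $R$, so $P_R$ equals its convolution with a fixed Schwartz function. Hence
\[
\sup_y \frac{|P_R(y)|}{(1+|y|)^3} \leq C \int \frac{|P_R(z)|}{(1+|z|)^3} \, dz .
\]
The expectation of the right side tends to zero by (S3). The same holds for $Q_R$, so the right side of \eqref{eq: pathwise} tends to $\E p \, \E q$ in probability. Applying (S3) to the truncations $\min(pq, n)$ gives $\E[pq] \leq \E p \, \E q$. Thus $pq \in L^1$, and applying (S3) to $pq$ itself gives equality.

The formula for inner products follows by polarisation. Taking $f' = U_x f$ and $g' = U_x g$ in it identifies the Fourier transform of $\sigma_{fg}$.
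\end{proof}

\begin{lemma} \label{lem: zygmund}
There is an absolute constant $C$ such that $\|f\|_4 \leq C \|f\|$ whenever $f$ has spectrum in a circle $S_r$.
\end{lemma}

\begin{proof}
We may assume that the spectrum lies in the part of $S_r$ in one closed quadrant. Take a smooth $\psi \geq 0$, supported in $[-1,1]^2$, with $\sum_{n \in \Z^2} \psi(k - n) = 1$. Put $f_n = \psi(D/\delta - n) f$. Then $f = \sum f_n$ and $\sum \|f_n\|^2 \leq \|f\|^2$. The numbers $f_n(0)$ are the Fourier coefficients of the $\delta^{-1}\Z^2$-periodisation of $\check{\psi}(-\delta x) f(x)$. By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\sum_n |f_n|^2 \leq C_1 \delta^2 \int |\check{\psi}(-\delta x)| \, |f(x)|^2 \, dx .
\]
By (S3), the right side tends to $C_2 \|f\|^2$ almost surely along a sequence $\delta \to 0$.

Let $h_\delta$ be the sum of $f_n f_m$ over all pairs with $\|n - m\|_\infty \geq 3$, so that $|f^2 - h_\delta| \leq 25 \sum |f_n|^2$. For these pairs, $f_n$ and $f_m$ have spectra in disjoint arcs of a quarter circle, and such arcs are transverse. A non-zero vector is a sum of two points of $S_r$ in at most two ways, so the spectra of the products have bounded overlap. By (S1) and Lemma \ref{lem: transverse}, $\|h_\delta\| \leq C_3 \|f\|^2$. We have $|f|^2 \leq \liminf |h_\delta| + 25 C_2 \|f\|^2$ almost surely, and Fatou's lemma gives the result.
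\end{proof}

Divide the plane into $2n$ equal sectors at the origin. They cut each circle into \emph{sector arcs}, and $f \in \mc{R}_r$ is the orthogonal sum of the functions $f_I = \Pi(I) f$ over the sector arcs $I \subset S_r$.

\begin{lemma} \label{lem: product}
Let $f \in \mc{R}_r$ and $g \in \mc{R}_s$. Then
\[
(fg)^\circ = \lim_{n \to \infty} \sum_{I, J \text{ transverse}} f_I g_J \quad \text{in } L^2, \qquad \text{and} \qquad \sigma_{(fg)^\circ} \leq 8 \, \sigma_f * \sigma_g .
\]
In particular, $\sigma_{(fg)^\circ}$ gives no mass to any circle, whatever its centre.
\end{lemma}

\begin{proof}
For $k \neq 0$, the equation $k = a + b$ has at most two solutions in $S_r \times S_s$. So $k$ lies in at most eight of the sets $I + J$. Each $I$ fails to be transverse to at most six arcs $J$. By (S1)--(S3) and Lemma \ref{lem: zygmund}, the sum of $(f_I g_J)^\circ$ over the non-transverse pairs has squared norm at most a constant times $\|f\|^2 \max_J \sigma_g(J)$. This tends to zero, since $\sigma_g$ has no atoms. The transverse products have mean zero, because $0 \notin I + J$. By (S1) and Lemma \ref{lem: transverse}, their sum has spectral measure at most $8 \, \sigma_f * \sigma_g$.

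Finally, let $S$ be any circle. Unless $a$ is its centre, $S - a$ meets $S_s$ in at most two points. As neither $\sigma_f$ nor $\sigma_g$ has atoms, $(\sigma_f * \sigma_g)(S) = 0$.
\end{proof}

\subsection{Four Invariant Directions}
A function with spectrum in a very short arc looks, after rescaling, like a plane wave times a function which is constant in one direction. We therefore study four functions which are constant in four distinct directions.

After a linear change of coordinates, these directions are the kernels of the forms
\begin{equation} \label{eq: forms}
\ell_1 = u, \qquad \ell_2 = v, \qquad \ell_3 = u + v, \qquad \ell_4 = u + \chi v,
\end{equation}
where $\chi \neq 0, 1$ is their \emph{cross-ratio}. If $c_1, \ldots, c_4$ are the directions in any projective coordinate, then
\begin{equation} \label{eq: cross-ratio}
\chi = \frac{(c_4 - c_1)(c_3 - c_2)}{(c_3 - c_1)(c_4 - c_2)} .
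\end{equation}
Let $\mc{I}_j$ denote the space of functions in $L^2$ which are invariant under $\ker \ell_j$. The next proof uses a dual function in the manner of Peluse and Prendiville \cite{PP24}.

\begin{lemma} \label{lem: ridges}
In an ergodic system, let $F_j \in \mc{I}_j \cap L^4$ for $j = 1, \ldots, 4$. Suppose that $\sigma_{F_1}$ has no atoms, and that $\chi$ is not the ratio of two non-zero eigenvalues of the factor generated by $F_1$. Then $\E[F_1 F_2 F_3 F_4] = 0$.
\end{lemma}

\begin{proof}
Let $\mc{A} \subset \mc{I}_1$ be the algebra of bounded functions on that factor. Its eigenvalues form a countable group $\Gamma \times \{0\}$, and $\Gamma \cap \chi \Gamma = \{0\}$. Put $P_3 = \Pi(\{0\} \times \Gamma)$ and $P_4 = \Pi(\{0\} \times \chi\Gamma)$. These are conditional expectations, and $P_4 P_3 = \E$.

Functions in $\mc{I}_j$ have spectrum in the line $\R \ell_j$. By (S3), functions from two different spaces $\mc{I}_j$ are independent. So for $G_1 \in \mc{A}$ and bounded $G_2 \in \mc{I}_2$, the spectral measure of $G_1 G_2$ is the product of $\sigma_{G_1}$ and $\sigma_{G_2}$, regarded as measures on the two axes. For $j = 3, 4$, only pairs of atoms contribute to the mass of the line $\R \ell_j$, and that mass is zero if $P_j G_2 = 0$. Hence
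\begin{equation} \label{eq: three}
\E[G_1 G_2 G_j] = \E[G_1 (P_j G_2) G_j] \qquad \text{for } G_j \in \mc{I}_j, \ j = 3, 4 .
\end{equation}

By approximation in $L^4$ we may assume that every $F_j$ is bounded by $1$. For $F_1$, we truncate and then subtract the conditional expectation onto the eigenfunctions of the factor; the result lies in $\mc{A}$ and has no spectral atoms. A bounded function in $\mc{I}_3$ is a linear combination of two unimodular ones, so we may also assume that $|F_3| = 1$. Put $\Phi = F_1 F_3 F_4$, and let $B$ be the conditional expectation of $\Phi$ onto $\mc{I}_2$. It suffices to show that $B = 0$.

The operator $W_h = U_{(-h,h)}$ fixes $F_3$ and agrees on $\mc{I}_2$ with $V_h = U_{(0,h)}$. Let $g_h$ be the complex conjugate of $P_3(\overline{B} \, V_h B)$. Then $|g_h| \leq 1$ and
\[
\|g_h\|^2 = \E[\overline{B} \, (V_h B) \, g_h] = \E[\overline{B} \, (W_h \Phi) \, g_h].
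\]
Averaging over $h$ and applying the Cauchy--Schwarz inequality, we obtain
\[
\Big( \frac{1}{L} \int_0^L \|g_h\|^2 \, dh \Big)^2 \leq \frac{1}{L^2} \int_0^L \!\! \int_0^L \E\big[ W_h \Phi \; \overline{W_{h'} \Phi} \; g_h \overline{g_{h'}} \big] \, dh \, dh' .
\]
In the integrand $F_3$ cancels. What remains is $\E[G_1 G_2 G_4]$, where $G_2 = g_h \overline{g_{h'}}$ and $G_j = W_h F_j \, \overline{W_{h'} F_j}$ for $j = 1, 4$. Since $G_2 = P_3 G_2$, the function $P_4 G_2$ is constant. By \eqref{eq: three} and independence, the integrand equals $\E G_1 \, \E G_2 \, \E G_4$. Now $\E G_1$ is the Fourier transform, at $h - h'$, of a measure on $\R$ without atoms. By Wiener's lemma,
\begin{equation} \label{eq: mean zero}
\lim_{L \to \infty} \frac{1}{L} \int_0^L \|g_h\|^2 \, dh = 0 .
\end{equation}

Next put $\Psi = F_1 \overline{B} F_3$, so that $\|B\|^2 = \E[\Psi F_4]$. This is at most the norm of the projection of $\Psi$ to $\mc{I}_4$. By the mean ergodic theorem for the flow along $\ker \ell_4$,
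\[
\|B\|^4 \leq \lim_{L \to \infty} \frac{1}{L} \int_0^L \E\big[ \overline{\Psi} \; U_{(-\chi h, h)} \Psi \big] \, dh .
\]
This integrand has the form $\E[G_1 G_2 G_3]$ with $G_2 = B \, V_h \overline{B}$ and $|G_1|, |G_3| \leq 1$. By \eqref{eq: three}, its modulus is at most $\|P_3 G_2\| = \|g_h\|$. So $B = 0$ by \eqref{eq: mean zero}.
\end{proof}

\subsection{Flexing a Quadrilateral} \label{subsec: flex}
Let $f_j \in \mc{R}_{r_j}$ have spectrum in an arc $A_j$, for $j = 1, \ldots, 4$, and write $\sigma_j = \sigma_{f_j}$. Assume that $A_1$ is transverse to $A_2$, and that $A_3$ is transverse to $A_4$. Consider the set of quadrilaterals
\[
V = \{(k_1, k_2, k_3, k_4) \in A_1 \times A_2 \times A_3 \times A_4 \mid k_1 + k_2 + k_3 + k_4 = 0\}.
\]
A point of $V$ is determined by its diagonal $q = k_1 + k_2$.

By Lemma \ref{lem: transverse}, the map $a_1 \otimes a_2 \mapsto a_1(D) f_1 \cdot a_2(D) f_2$ extends to an isometry from $L^2(\sigma_1 \times \sigma_2)$ into $L^2(\Omega)$. It intertwines multiplication by $e((k_1 + k_2) \cdot x)$ with $U_x$. Hence $a_1(D) f_1 \cdot a_2(D) f_2 = a(D)(f_1 f_2)$, where $a(k_1 + k_2) = a_1(k_1) a_2(k_2)$. The same holds for $f_3 f_4$. Lift the measure $C \mapsto \langle \Pi(C)(f_1 f_2), \overline{f_3 f_4} \rangle$ to $V$ by means of the diagonal. We obtain a complex measure $m$ such that
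\begin{equation} \label{eq: m}
\E \prod_{j=1}^4 a_j(D) f_j = \int_V \prod_{j=1}^4 a_j(k_j) \, dm
\end{equation}
for all bounded Borel functions $a_j$. This identity determines $m$. The projections of $m$ to $A_1 \times A_2$ and $A_3 \times A_4$ are absolutely continuous with respect to $\sigma_1 \times \sigma_2$ and $\sigma_3 \times \sigma_4$. In particular, each level set of the function $s = |q|^2$ is $m$-null.

Suppose that $V$ is non-empty. In coordinates whose first axis points along $q$, the vectors $k_1, k_2, -k_3, -k_4$ are $1/(2|q|)$ times
\[
(s + \alpha, H), \qquad (s - \alpha, -H), \qquad (s + \alpha', H'), \qquad (s - \alpha', -H').
\]
Here $\alpha = r_1^2 - r_2^2$ and $H^2 = ((r_1 + r_2)^2 - s)(s - (r_1 - r_2)^2)$, and $\alpha', H'$ are defined in the same way from $r_3, r_4$. By transversality, $H$ and $H'$ are non-zero and of constant sign on $V$. With these signs, define
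\[
\iota(s) = \frac{(s^2 - \alpha^2) H'^2 + (s^2 - \alpha'^2) H^2}{2 s^2 H H'} + \frac{\alpha \alpha'}{s^2}.
\]
This is a real analytic function on the interval where $H^2$ and $H'^2$ are positive. The inverse slopes of the four sides are $(\alpha \pm s)/H$ and $(\alpha' \pm s)/H'$. Substituting in \eqref{eq: cross-ratio}, we find that the four directions are distinct exactly when $\iota \neq \pm 1$, and that their cross-ratio is then $\chi = (\iota + 1)/(\iota - 1)$.

\begin{lemma} \label{lem: parallelogram}
If $\iota$ is constant, then either $(k_3, k_4) = (-k_1, -k_2)$ throughout $V$, or $(k_3, k_4) = (-k_2, -k_1)$ throughout $V$.
\end{lemma}

\begin{proof}
The first numerator in $\iota$ is a polynomial in $s$ with leading term $-2s^4$. So if $\iota$ is constant, $HH'$ is a rational function of $s$. The quadratics $H^2$ and $H'^2$ have simple roots and the same leading coefficient, so they must be equal. Then $H' = \epsilon H$ with $\epsilon = \pm 1$, and $\alpha' = \pm \alpha$, and $\iota = \epsilon + \alpha(\alpha' - \epsilon \alpha)/s^2$. Hence $\alpha' = \epsilon \alpha$. The two values of $\epsilon$ give the two cases.
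\end{proof}

\begin{proposition} \label{prop: vanishing}
If $\iota$ is not constant, then $m = 0$.
\end{proposition}

\begin{proof}
Suppose that $m \neq 0$. Each value of $\iota$ is taken for only countably many $s$. So at $|m|$-almost every point the four directions are distinct and $\chi$ is irrational. Restricting the $f_j$ to smaller arcs, we may assume that all four arcs are pairwise transverse, still with $m \neq 0$.

Parametrise each arc by angle. For $i \neq j$, the projection of $V$ to $A_i \times A_j$ is now injective, and is a local chart wherever no $k_l$ is an endpoint of its arc. The construction of $m$ applies to each of the three pairings of the indices, and gives the same measure by \eqref{eq: m}. So the projection of $m$ to $A_i \times A_j$ has a density $w_{ij}$ with respect to $\sigma_i \times \sigma_j$.

Call a point $(\theta_1, \ldots, \theta_4)$ of $V$ \emph{good} if the following hold: each $\theta_j$ lies in the interior of $A_j$ and in $\supp \sigma_j$; the cross-ratio $\chi$ is irrational; and for all $i \neq j$, the pair $(\theta_i, \theta_j)$ is a Lebesgue point of $w_{ij}$ at which $w_{ij} \neq 0$, for centred rectangles of each rational aspect ratio. By the Besicovitch differentiation theorem, which holds for any norm \cite[\S\S 2.8, 2.9]{Fed69}, $|m|$-almost every point is good.

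\emph{Step 1: the measures are doubling at a good point.} Let $x_j$ be the $j$th angle minus $\theta_j$, as a function on $V$, and let $M_j(\delta) = \sigma_j([\theta_j - \delta, \theta_j + \delta])$. The tangent plane of $V$ at the good point is given by $\sum k_j^\perp \, dx_j = 0$. In the coordinates of \eqref{eq: forms}, the vectors $k_j^\perp$ are multiples of $(1,0)$, $(0,1)$, $(1,1)$ and $(1,\chi)$. Solving these two equations shows that $dx_1, \ldots, dx_4$ are themselves non-zero multiples of $u$, $v$, $u + v$ and $u + \chi v$, for suitable linear coordinates $u, v$ on the tangent plane.

Take distinct $i, j, l$. Let $\lambda$ be the value of $|\partial x_l / \partial x_i|$ at the good point, with $x_j$ held fixed, and let $\lambda' > \lambda$ be rational. If $\epsilon > 0$ is a small rational and $\delta$ is small, every point of $V$ with $|x_i| \leq \delta$ and $|x_j| \leq \epsilon\delta$ has $|x_l| \leq \lambda' \delta$. Comparing $|m|$-measures gives
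\[
|w_{ij}| \, M_i(\delta) M_j(\epsilon\delta) \leq (1 + o(1)) \, |w_{lj}| \, M_l(\lambda'\delta) M_j(\epsilon\delta).
\]
So $M_i(\delta) \leq C M_l(\lambda'\delta)$ for small $\delta$. Apply this around the cycle $1 \to 3 \to 2 \to 4 \to 1$, holding fixed $x_2$, $x_1$, $x_1$ and $x_2$ in turn. The product of the four numbers $\lambda$ is $|\chi|$, and for the reversed cycle it is $1/|\chi|$. Since $|\chi| \neq 1$, we obtain $M_1(\delta) \leq C M_1(c\delta)$ for some $c < 1$. It follows that, for every $j$ and every $t > 0$, the ratio $M_j(t\delta)/M_1(\delta)$ is bounded above and away from zero as $\delta \to 0$.

\emph{Step 2: tangent measures.} Suppose that $\delta_n \to 0$ is a sequence with
\begin{equation} \label{eq: scales}
M_1(4\delta_n) \geq 2 M_1(\delta_n).
\end{equation}
Express $\sigma_j / M_1(\delta_n)$ in the variable $x_j/\delta_n$. By Step 1, along a subsequence these measures converge vaguely to Radon measures $\tau_j$ with $0 \in \supp \tau_j$. By \eqref{eq: scales}, $\supp \tau_1$ also contains a non-zero point. Since we are at Lebesgue points, the corresponding rescalings of $m / M_1(\delta_n)^2$ converge to a measure $\tau$ on the tangent plane. In each pair of coordinates $(dx_i, dx_j)$, it is a non-zero constant multiple of $\tau_i \times \tau_j$.

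Rescale the four coordinates to be $u$, $v$, $u + v$ and $u + \chi v$. Compare the descriptions of $\tau$ in the coordinates $(u, v)$ and $(u, u + v)$. For $\tau_1$-almost every $u$, the translate of $\tau_2$ by $u$ is one and the same multiple of $\tau_3$. By continuity this holds for all $u \in \supp \tau_1$, including $u = 0$. So $\tau_2$ is invariant under translation by $\supp \tau_1$. In the same way, the coordinates $(u + v, v)$ and $(u + \chi v, v)$ show that $\tau_1$ is invariant under $\supp \tau_2$ and under $\chi \supp \tau_2$. A non-zero $u_0 \in \supp \tau_1$ therefore lies in $\supp \tau_2$, and $\tau_1$ has the periods $u_0$ and $\chi u_0$. As $\chi$ is irrational, $\tau_1$ is a multiple of Lebesgue measure.

\emph{Step 3: choice of the point.} A sequence satisfying \eqref{eq: scales} exists for all but countably many $\theta_1 \in \supp \sigma_1$. Indeed, consider the points at which $M_1(4\delta) < 2M_1(\delta)$ for all $\delta < \delta_0$. Two of them cannot be at a distance $3\delta < 3\delta_0$, because the one with the lighter $\delta$-interval would violate the inequality. By Fubini's theorem, and since $\sigma_1$ and $\sigma_2$ have no atoms, we may fix $\theta_1$ and such a sequence $\delta_n$ so that $(\theta_1, \theta_2)$ belongs to a good point for uncountably many $\theta_2$.

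Fix a continuous $b \geq 0$, supported in $[-1,1]$, with $b(0) > 0$. Given one of these good points, with sides $k_j$, let $f_j^n$ be the result of applying the multiplier $b(x_j/\delta_n)$ to $f_j$. Define random fields on $\R^2$ by
\[
F_j^n(y) = M_1(\delta_n)^{-1/2} \, z_j \, e(-k_j \cdot y/\delta_n) \, f_j^n(y/\delta_n).
\]
Here $(z_1, \ldots, z_4)$ is independent of $\Omega$, and is Haar distributed on the group of unimodular quadruples with product $1$. Since $\sum k_j = 0$, the four fields are jointly stationary. By Step 1, the spectral measure $\nu_j^n$ of $F_j^n$ has bounded mass. It is supported in a fixed disc, within $O(\delta_n)$ of the line perpendicular to $k_j$. So all derivatives of the fields have bounded second moments, and their laws are tight in $C(\R^2, \C^4)$. Their fourth moments are bounded by Lemma \ref{lem: zygmund}.

The law of $F_1^n$ does not depend on $\theta_2$. Pass to a subsequence along which it converges, and consider the ergodic components of the limit. The eigenvalues of a component can be enumerated by Borel functions of the component. This follows from the Lusin--Novikov theorem, since they are the spectral atoms of a fixed countable family of functions. A random variable has only countably many atoms. So only countably many real numbers occur with positive probability as the ratio of two non-zero eigenvalues. The cross-ratio is a countable-to-one function of $\theta_2$, and we now fix a good point whose $\chi$ is not one of these numbers.

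Pass to a further subsequence, along which Step 2 applies and the four fields converge jointly in law to stationary fields $F_1, \ldots, F_4$. These have finite fourth moments, and their spectral measures are $\nu_j = \lim \nu_j^n$. Thus $F_j$ is constant in the direction of $k_j$. The measure $\nu_1$ is a copy of $b^2 \tau_1$, so it has no atoms. The limiting system need not be ergodic.

\emph{Step 4: the limiting correlation is not zero.} By \eqref{eq: m} and Step 2,
\begin{equation} \label{eq: nonzero}
\E \prod_j F_j^n(0) = M_1(\delta_n)^{-2} \int \prod_j b(x_j/\delta_n) \, dm \longrightarrow \int \prod_j b(dx_j) \, d\tau \neq 0 .
\end{equation}
We check that the products are uniformly integrable. Let $\widetilde{\nu}_1$ be the reflection of $\nu_1$ in the origin, and let $\kappa$ be a Schwartz function of integral one. Lemma \ref{lem: product}, applied to $f_1^n$ and its conjugate, and Fatou's lemma give
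\[
\Var\big(\kappa_R * |F_1|^2\big) \leq 8 \int |\widehat{\kappa}(Rk)|^2 \, d(\nu_1 * \widetilde{\nu}_1)(k).
\]
This tends to zero as $R \to \infty$, so $(|F_1|^2)^\circ$ has no spectral atom at $0$. The functions $|F_1|^2$ and $|F_2|^2$ have spectra in distinct lines, and hence are uncorrelated. By Lemma \ref{lem: transverse},
\[
\E |F_1 F_2|^2 = \E |F_1|^2 \, \E |F_2|^2 = \lim \E |F_1^n|^2 \, \E |F_2^n|^2 = \lim \E |F_1^n F_2^n|^2 .
\]
So the variables $|F_1^n F_2^n|^2$ are uniformly integrable. As $F_3^n F_4^n$ is bounded in $L^2$, the fourfold products are uniformly integrable too. Therefore $\E[F_1 F_2 F_3 F_4] \neq 0$ by \eqref{eq: nonzero}.

\emph{Step 5: the limiting correlation is zero.} Let $\psi$ be as in the proof of Lemma \ref{lem: zygmund}, and put $\psi_l = \psi(\cdot/\epsilon - l)$ for $l \in \Z^2$. Up to a unimodular factor, $(\psi_l(D) F_1^n)(0)$ is a function on $\Omega$ with spectrum in $S_{r_1}$. Lemma \ref{lem: zygmund} and Fatou's lemma give
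\[
\sum_l \E |\psi_l(D) F_1|^4 \leq C \sum_l \Big( \int \psi_l^2 \, d\nu_1 \Big)^2 .
\]
This tends to zero with $\epsilon$, because $\nu_1$ has no atoms. On an ergodic component where $F_1$ has a spectral atom of mass $t$, the corresponding sum is at least a fixed multiple of $t^2$ for every $\epsilon$. So $F_1$ has no spectral atoms on almost every ergodic component of the joint law.

The laws of $F_1$ on these components form the ergodic decomposition considered in Step 3. By the choice of $\chi$, Lemma \ref{lem: ridges} applies to almost every component. Hence $\E[F_1 F_2 F_3 F_4] = 0$, contradicting Step 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: wick}]
First take $f_j$ as in Subsection \ref{subsec: flex}, with the $A_j$ sector arcs for the same $n$. We claim that
\begin{equation} \label{eq: local wick}
\E[f_1 f_2 f_3 f_4] = \E[f_1 f_3]\,\E[f_2 f_4] + \E[f_1 f_4]\,\E[f_2 f_3].
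\end{equation}
Note that $\E[f_i f_j] = 0$ unless $A_j = -A_i$. If $(A_3, A_4) = (-A_1, -A_2)$, the second term vanishes. The functions $f_1 f_3$ and $f_2 f_4$ then have spectra in $A_1 - A_1$ and $A_2 - A_2$, so \eqref{eq: local wick} follows from (S3). The case $(A_3, A_4) = (-A_2, -A_1)$ is the same.

In every other case the right side is zero, and it is enough to see that $m = 0$. This is clear if $V$ is empty, and is Proposition \ref{prop: vanishing} if $\iota$ is not constant. If $\iota$ is constant, Lemma \ref{lem: parallelogram} shows that at each point of $V$ one of $k_1$, $k_2$ is an endpoint of its arc. So again $m = 0$.

Now let $f_j \in \mc{R}_{r_j}$ be arbitrary. Expand $(f_1 f_2)^\circ$ and $(f_3 f_4)^\circ$ by Lemma \ref{lem: product}, and apply \eqref{eq: local wick} to each term. The first terms on the right add up to
\[
\sum_{I, J \text{ transverse}} \E[(f_1)_I f_3] \, \E[(f_2)_J f_4].
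\]
The omitted pairs $(I,J)$ contribute at most $6 \|f_1\| \|f_3\| \|f_4\| \max_J \|(f_2)_J\|$. So this sum tends to $\E[f_1 f_3]\,\E[f_2 f_4]$ as $n \to \infty$. The second terms are treated in the same way, which proves \eqref{eq: wick}. Also $\E[f_1 f_2 f_3] = 0$, since $\E f_3 = 0$ and $(f_1 f_2)^\circ$ has no spectral mass on $S_{r_3}$.

By multilinearity, both identities hold for finite sums of elements of the spaces $\mc{R}_r$. For such a sum, $\E|f|^4 = 2\|f\|^4 + |\E f^2|^2 \leq 3 \|f\|^4$. So these sums converge in $L^4$ whenever they converge in $L^2$, and the theorem follows for all of $\mc{R}$.
\end{proof}

\section{Diffraction of Planar Patterns} \label{sec: diffraction}

\subsection{Sharp Diffraction}
We count the origin as a circle of radius zero.

\begin{theorem} \label{thm: pure point}
Suppose that the diffraction of a pattern on an ergodic system is carried by countably many circles about the origin. Then it is pure point. In particular, a pattern which is not almost surely zero cannot have such a diffraction under statistical circular symmetry.
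\end{theorem}

\begin{proof}
Let $\phi$ be supported in the disc of radius $d_0/8$, and put $F = F_\phi$. Let a prime denote the image under $U_y$, for a fixed $y$ of length $d_0/2$. Since the points are $d_0$-separated, $F F' = 0$.

Let $\Delta$ be the group of eigenvalues. By hypothesis and \eqref{eq: dworkin}, $F = P + f$, where $P = \Pi(\Delta) F$ is bounded and $f \in \mc{R}$. Thus
\[
-(ff')^\circ = \E[ff'] + PP' + Pf' + P'f .
\]
Let $N$ be the union of the translates by $\Delta$ of the origin and of the given circles. The function $P$ is a limit in $L^4$ of finite sums of eigenfunctions, and $f \in L^4$. So every term on the right has spectrum in $N$. On the other hand, $N$ is a countable union of points and circles. By Lemma \ref{lem: product}, and approximation of $f$ in $L^4$ by finite sums, $(ff')^\circ$ has no spectral mass on $N$. Hence $(ff')^\circ = 0$. But \eqref{eq: wick} gives
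\[
\|(ff')^\circ\|^2 = \|f\|^4 + |\langle f, f' \rangle|^2 .
\]
So $f = 0$, and $|\widehat{\phi}|^2 \, \dif$ is pure point. We may choose $\phi$ so that $\widehat{\phi}$ has no zero in a given disc, so $\dif$ is pure point.

Under statistical circular symmetry, $\Delta$ is countable and invariant under rotations, so $\Delta = \{0\}$. Then $F$ is constant, and $FF' = 0$ forces $F = 0$ for every $\phi$ as above.
\end{proof}

Without ergodicity, the diffraction is the average of the diffraction measures of the ergodic components. If it is carried by countably many circles about the origin, then so is almost every one of these. So \emph{every} planar pattern whose diffraction consists of sharp rings is a mixture of pure point diffractive patterns, as a powder is.

Curvature is essential here. If each row of $\Z^2$ is kept or deleted by the toss of a coin, and the result is shifted at random, we obtain an ergodic pattern whose diffraction lies on countably many straight lines and is not pure point.

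\subsection{The Intensity of Rings}

\begin{theorem} \label{thm: intensity}
For a pattern of density $\rho$ on an ergodic system, and for all $K \geq 1/d_0$,
\[
\dif_{\mathrm{ring}}\big(\{|k| \leq K\}\big) \leq 9 \rho^{3/2} K .
\]
\end{theorem}

\begin{proof}
Put $\eta = 1/(4K)$, and let $\phi$ be the indicator function of the disc of radius $\eta$, divided by $\pi\eta^2$. For $|k| \leq K$ we have
\[
\widehat{\phi}(k) \geq 1 - \tfrac{1}{2}\pi^2 \eta^2 |k|^2 \geq 1 - \pi^2/32 > 2/3 .
\]
The discs of radius $\eta$ about the points of the pattern are disjoint, so $\|F_\phi\|_{4/3} \leq \rho^{3/4} (\pi\eta^2)^{-1/4}$. Let $f$ be the projection of $F_\phi$ to $\mc{R}$. By H\"older's inequality and Theorem \ref{thm: wick},
\[
\|f\|^2 = \langle F_\phi, f \rangle \leq \|F_\phi\|_{4/3} \|f\|_4 \leq 3^{1/4} \|F_\phi\|_{4/3} \|f\| .
\]
So $\int |\widehat{\phi}|^2 \, d\dif_{\mathrm{ring}} = \|f\|^2 \leq 4 \sqrt{3/\pi} \, \rho^{3/2} K \leq 4 \rho^{3/2} K$, and the bound follows.
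\end{proof}

When all weights equal $1$, the autocorrelation is $\rho\delta_0$ near the origin, so $\dif(\{|k| \leq K\})$ is asymptotic to $\pi\rho K^2$. The rings then carry a share $O(1/K)$ of the intensity. Under statistical circular symmetry, all of the remaining intensity away from the origin is continuously distributed in the radial direction.

\subsection{The Pinwheel Tilings}
The Euclidean hull of the pinwheel tilings has a unique translation invariant probability measure, which is invariant under rotations; see \cite[Theorem 6]{BFG07}. With a unit scatterer at the control point of each tile we have $\rho = 1$. Theorem \ref{thm: pure point} shows that the diffraction is not made up of sharp rings alone, which answers the question recorded in \cite{GD11}. By Theorem \ref{thm: intensity}, the rings of radius at most $K$ have total intensity at most $9K$ for large $K$. The corresponding total for a square lattice powder is asymptotic to $\pi K^2$, so the two sets of intensities cannot be comparable.

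Rings are not excluded in general, as a colouring of these tilings shows.

\begin{proposition} \label{prop: example}
Let $Z \subset (0, \infty)$ be countable and non-empty. There is a measure with statistical circular symmetry on the space of two-coloured pinwheel tilings, and a pattern given by a local rule, whose diffraction has a ring at every radius in $Z$.
\end{proposition}

\begin{proof}
Choose $t_r > 0$ for $r \in Z$, with $\sum t_r = 1$ and $\sum t_r r^4 < \infty$. Let $G_r$ be independent, real, stationary Gaussian fields, where the spectral measure of $G_r$ is uniform on $S_r$ and has mass $t_r$. Their sum $G$ has continuous sample paths. The family $(G_r)$ is rotation invariant, and is weakly mixing because its spectral measures have no atoms. So its product with the pinwheel hull is ergodic and rotation invariant.

Colour each tile by the sign of $G$ at its centroid, and place a scatterer there with that sign as its weight. The coloured tilings have eFLC. With $J_0$ the Bessel function, we have
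\[
\E[F_\phi \, G_r(0)] = \sqrt{2/\pi} \; t_r \int \phi(x) J_0(2\pi r |x|) \, dx .
\]
This is positive for a non-negative bump $\phi$ of small support about the origin. So $\Pi(S_r) F_\phi \neq 0$, and $\dif(S_r) > 0$. There are no non-zero eigenvalues, so $S_r$ is a ring.
\end{proof}

\section{Euclidean Hulls with Discrete Spectrum} \label{sec: hulls}

We finish with the spectrum of the whole of $L^2(\Orot)$. The first result relates the two phenomena in Grimm's problems, at the level of the dynamical spectrum.

\begin{theorem} \label{thm: ac}
Let $f$ be a ring function on an ergodic system. Then $(f^2)^\circ$ has spectral measure $2\,\sigma_f * \sigma_f$. Under statistical circular symmetry, if $\Pi(S_r) \neq 0$ for some $r > 0$, then some spectral measure is equivalent to Lebesgue measure on the disc of radius $2r$.
\end{theorem}

\begin{proof}
By \eqref{eq: wick}, $\langle U_x (f^2)^\circ, (f^2)^\circ \rangle = 2 \langle U_x f, f \rangle^2$, which is the first claim. For the second, the range of $\Pi(S_r)$ is invariant under rotations, so it contains an eigenvector $f$ of the rotation group. Then $\sigma_f$ is uniform on $S_r$. Its convolution square has a density which is positive almost everywhere on the disc of radius $2r$ and vanishes outside it.
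\end{proof}

An invariant measure for $\SE(2)$ has \emph{discrete spectrum} if $L^2$ is a direct sum of irreducible representations. By Mackey's imprimitivity theorem \cite[Chapter 6]{Fol95}, the translations have spectrum in a single circle in each irreducible representation. Conversely, a representation with spectrum in $S_r$ is a multiple of one irreducible if $r > 0$, and is a sum of characters of the rotation group if $r = 0$. So discrete spectrum means exactly that $\Pi$ is carried by countably many circles about the origin.

\begin{theorem} \label{thm: discrete}
Let $\mu$ be a probability measure on the Euclidean hull of an eFLC tiling of the plane, invariant and ergodic under $\SE(2)$. Then $\mu$ has discrete spectrum if and only if it is the average over all rotations of a translation ergodic measure with pure point spectrum. In particular, a measure with statistical circular symmetry never has discrete spectrum.
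\end{theorem}

\begin{proof}
If $\mu$ is such an average, every spectral measure is carried by the circles through the countably many eigenvalues.

Conversely, suppose that $\Pi$ is carried by a countable union $N$ of circles about the origin. Apply the ergodic decomposition under translations to the spectral measures of a countable dense set of continuous functions. It shows that, for almost every component $\nu$, all of $L^2(\nu)$ has spectrum in $N$. Let $f \in \mc{R}_r$ for such a component. By Lemma \ref{lem: product}, $(f^2)^\circ$ has no spectral mass on $N$, so it is zero. By Theorem \ref{thm: ac}, $f = 0$. Hence $\nu$ has pure point spectrum. The rotational average of the component through a point is an $\SE(2)$-invariant function of that point. So it is almost surely constant, and equal to $\mu$.

Finally, if $\mu$ is itself translation ergodic, then its only eigenvalue is $0$. Pure point spectrum would make $\mu$ the point mass at a tiling fixed by every translation, and there is no such tiling.
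\end{proof}

The equivalence uses nothing about tilings, and holds for any continuous action of $\SE(2)$ on a compact metric space. For Euclidean hulls it says that discrete spectrum arises only as it does for the Penrose tilings, where $\Orot$ is swept out by the rotates of a pure point translational system, as in the mapping torus of \cite[\S 4]{Wal17}.

\end{document}
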